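\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ps}{\mathbb{P}^*}
\newcommand{\Es}{\mathbb{E}^*}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\boldsymbol{\delta}}
\newcommand{\e}{\varepsilon}

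\begin{document}
\title{Diffusivity of Polymers in Lower Tail Large Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditioning planar last passage percolation on an atypically small passage time changes the environment everywhere. Basu, Ganguly and Sly showed that it also makes the location of the optimizing path, or polymer, macroscopically random. We determine the transversal fluctuation exponent in this regime. We consider line-to-line passage across a cylinder, with i.i.d.\ weights from a general class of log-concave laws that includes the Exponential. The conditioned polymer is shown to move a distance of order $\sqrt{\ell}$ in $\ell$ steps, with matching upper and lower bounds, for every $\ell$ up to its full length. Geodesics to neighbouring sites are shown to stay apart for $\ell$ steps with probability of order $\ell^{-1/2}$. Thus the KPZ exponent $2/3$ is replaced by $1/2$. The proof uses no exact formula. Both bounds come from one identity for the second variation of the conditioning probability.
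\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

In directed last passage percolation (LPP), one attaches i.i.d.\ weights to the sites of $\Z^2$ and studies the heaviest directed path between given endpoints. This path is called the geodesic or the polymer. In a typical environment a polymer of length $n$ is expected to wander a distance $n^{2/3}$, and this is a theorem for the exactly solvable models.

It is natural to ask what the polymer looks like when its weight is conditioned to differ from the typical value by an amount of order $n$. The two tails are very different. A large weight can be produced by changing the environment along one path. A small weight requires that every path be light, so it constrains a positive fraction of all the weights. Answering a question of Deuschel and Zeitouni \cite{DZ}, Basu, Ganguly and Sly \cite{BGS} proved that in the lower tail the polymer is not concentrated near any deterministic curve. Their theorem does not say how much an individual polymer wanders.

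We show that it wanders diffusively. Although its location is unpredictable, the conditioned polymer is much straighter than a typical geodesic. We prove this up to constants, at all scales, for a class of weight distributions that are in general not exactly solvable. We work with paths crossing a cylinder, a geometry in which the location of the polymer is exactly uniform and only its fluctuations are in question.

\subsection{Model Definitions}

Rotate the lattice by $45$ degrees and make it periodic in the transversal direction. For integers $n$ and $N\ge 2n$, the sites are the pairs $(t,s)$ with $1\le t\le n$, $s\in\Z/2N\Z$ and $t+s$ even. The $N$ sites with first coordinate $t$ form the \emph{layer} $D_t$. We identify a site of a given layer with its position $s$. The \emph{parents} of $(t,s)$ are $(t-1,s\pm1)$, and in a directed path each site is a parent of the next. The position of a path $\gamma$ in layer $t$, lifted to $\Z$, is written $\gamma_t$. Since $N\ge 2n$, no path can wind around the cylinder.

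The sites carry i.i.d.\ weights $X_v$ with density $f$.

\begin{definition}
A probability density $f$ is \emph{admissible} if it is log-concave, vanishes on $(-\infty,0)$, is positive on $(0,\infty)$, and $x\mapsto f(x)+Cx$ is non-decreasing for some $C$.
\end{definition}

Examples are the Exponential and half-normal laws, and the Gamma and Weibull laws with shape parameter at least one.

Let $L(\gamma)$ be the sum of the weights on $\gamma$. Let $G(v)$ be the largest weight of a path from $D_1$ to $v$, and let $\Gamma^v$ be the almost surely unique path attaining it. The \emph{last passage time} is $L=\max_{v\in D_n}G(v)$, and the \emph{polymer} $\Gamma$ is the path attaining $L$.

Let $\mu\in(0,\infty)$ be the time constant per site. That is, $\mu$ is the limit of $(2K)^{-1}$ times the expected passage time from $(0,0)$ to $(K,K)$ in the usual model on $\Z^2$; see \cite{Ma}. For Exponential weights of rate one, $\mu=2$. For $\delta\in(0,\mu)$ put
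\[
T_\delta=(\mu-\delta)n,\qquad \cL_\delta=\{L\le T_\delta\}.
\]

\begin{maintheorem}\label{t:main}
Let $f$ be admissible and $\delta\in(0,\mu)$. There is $C=C(f,\delta)$ such that the following hold for all $n\ge C$, $N\ge2n$ and $1\le t<t+\ell\le n$.
\begin{enumerate}
\item[(i)] $\displaystyle \E\Big[\max_{t\le\tau\le t+\ell}|\Gamma_\tau-\Gamma_t|\ \Big|\ \cL_\delta\Big]\le C\sqrt\ell$.
\item[(ii)] For all $a\in\R$ and $y\ge1$,
\[
\P\big(|\Gamma_{t+\ell}-\Gamma_t-a|\le y\ \big|\ \cL_\delta\big)\le C\big(y/\sqrt\ell\big)^{1/2}.
\]
\end{enumerate}
\end{maintheorem}

In particular, with conditional probability $1-O(\sqrt\e)$ for large $n$, the transversal fluctuation $\max_t|\Gamma_t-\Gamma_1|$ lies between $\e\sqrt n$ and $\e^{-1}\sqrt n$. Our second result gives the coalescence exponent.

\begin{maintheorem}\label{t:coal}
In the setting of Theorem \ref{t:main}, let $v$ and $v'$ be neighbouring sites of $D_{t+\ell}$. Then
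\[
\frac{1}{C\sqrt\ell}\le\P\big(\Gamma^v\text{ and }\Gamma^{v'}\text{ are disjoint in the layers }t,\dots,t+\ell\ \big|\ \cL_\delta\big)\le\frac{C}{\sqrt\ell}.
\]
\end{maintheorem}

\subsection{Background, previous works and our contributions}

Without conditioning, the exponent $2/3$ was established for Poissonian LPP in \cite{Jo} and for stationary Exponential LPP in \cite{BCS}. The corresponding non-coalescence probability in Exponential LPP decays as $\ell^{-2/3}$ \cite{BSS,Zh}.

In the upper tail, the polymer stays near the diagonal \cite{DZ}. Basu and Ganguly \cite{BG} used random matrix theory to show that its transversal exponent in Exponential LPP is $1/2$. See \cite{GHZ,BCT} for finer results under upper tail conditioning. There the mechanism is a single favourable path in an otherwise typical environment. Nothing of that kind is available in the lower tail, where the polymer is the winner among many nearly optimal paths.

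For events of volume-order cost, such as $\cL_\delta$, most work concerns the probability of the event and the macroscopic passage times. See \cite{CZ,BGS2,Ve} for first passage percolation, the first of which treats a line-to-line event like ours, and \cite{OT,GKW} for TASEP and the five-vertex model. The closest earlier result on the polymer is the delocalization theorem of \cite{BGS}.

Two lines of work suggest the value $1/2$. The physics literature predicts logarithmic height fluctuations for an exclusion process conditioned on a large current \cite{Sp,KS}. Inserting the fluctuation exponent $\chi=0$ into the relation $\chi=2\xi-1$ gives $\xi=1/2$. Also, as $\delta\uparrow\mu$ the Exponential model formally becomes a uniformly random Young tableau, and geodesics become jeu de taquin paths \cite{RS}. For the related Schensted insertion, diffusive fluctuations were proved in \cite{MS}.

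To our knowledge, Theorems \ref{t:main} and \ref{t:coal} are the first determination of these exponents in the lower tail, for any weight distribution. The proof needs neither a bound on the fluctuations of passage times nor curvature of a limit shape.

There are two things we do not prove. First, we do not treat the point-to-point problem in a square, which is the setting of \cite{BGS}. The symmetry of the cylinder tells us the probability that $\Gamma$ uses a given edge, and we have no substitute for this input in the square. Second, we identify the order of the fluctuations but do not prove a Brownian scaling limit.

Several ideas are borrowed. Resampling one layer below its barriers, and the strip argument in Lemma \ref{l:flux}, come from \cite{BGS}. Using log-concavity to bound a variance goes back to \cite{BL}. Relating a second moment to the displacement of a geodesic is in the spirit of \cite{BCS}. The interfaces we follow are competition interfaces in the sense of \cite{FP}, and Lemma \ref{l:sparse} is a counting argument of the kind used for greedy lattice animals \cite{CGGK}.

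Our main external input is Pr\'ekopa's theorem \cite{Pr}: if $\phi(x,y)$ is log-concave on $\R^p\times\R^q$, then $\int\phi(x,y)\,dx$ is log-concave in $y$.

\subsection{Outline of the Proof}

We may assume that $f$ is smooth. Indeed, convolving $f$ with a smooth log-concave probability density supported in $[0,\eta]$ gives a smooth admissible density $f_\eta$, which vanishes to infinite order at $0$. We keep $\mu$ and $T_\delta$ at their original values. The constants below depend on the density only through $\|f\|_\infty$, the lower bound on $f'$, positive lower bounds for $f$ on compact subsets of $(0,\infty)$, an exponential moment, and finitely many $L^1$-continuous integrals. They are therefore uniform in small $\eta$. For fixed $n$ and $N$, the law conditioned on $\cL_\delta$ converges in total variation as $\eta\to0$, so both theorems pass to the limit.

From now on $f$ is smooth, $n$ is large, and $c,C$ are positive constants depending only on the original density and $\delta$. Fix $T\in[T_\delta/2,T_\delta]$ and write
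\[
Z=\P(L\le T),\qquad \Ps=\P(\,\cdot\mid L\le T),\qquad \Ph=\P(\,\cdot\mid L=T).
\]
Given layers $t<t'=t+\ell$, we call $\Gamma^v_t$ the \emph{ancestor} of $v\in D_{t'}$, and we call $v$ a \emph{descendant} of that site. Let $\rho(t,\ell)$ be the $\Ps$-probability that a given site of $D_t$ has a descendant in $D_{t'}$.

\subsubsection{Diffusive upper bound}
Give a small bonus $a$ to the paths that cross a vertical line from left to right between layers $t$ and $t'$, and a penalty $a$ to those that cross it the other way. The probability that all paths still have weight at most $T$ is log-concave in $a$. Its second derivative is a difference of two terms. The first is essentially the second moment of the \emph{flux} of nearly optimal paths across the line. The second measures \emph{ties} between two optimal paths that receive different bonuses.

Log-concavity bounds the first term by the second. By planarity, the relevant ties occur only along an interface, which meets each layer once. So the second term is $O(\ell)$, and the crossing flux is $O(\sqrt\ell)$. This leads to the following result.

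\begin{theorem}\label{t:upper}
Let $t'=t+\ell\le n-10$. Then:
\begin{enumerate}
\item[(i)] $\Eh\max_{t\le\tau\le t'}|\Gamma_\tau-\Gamma_t|\le C\sqrt\ell$;
\item[(ii)] $\Ps(|\Gamma^v_t-v|\ge k)\le C\ell/k^2$ for all $v\in D_{t'}$ and $k\ge1$.
\end{enumerate}
\end{theorem}

\subsubsection{Coalescence in the conditional environment}
The same identity can be read in the opposite direction. Together with Theorem \ref{t:upper}, it shows that ties between paths with different ancestors have total mass $O(N\sqrt\ell)$. On the other hand, a local modification of the weights produces such ties at a positive rate along the boundary of every surviving family of descendants. Comparing the two estimates gives the next theorem.

\begin{theorem}\label{t:sparse}
If $t+\ell\le n-10$, then $\rho(t,\ell)\le C\ell^{-1/2}$.
\end{theorem}

The main results follow quickly from these two theorems and the basic estimates of Section \ref{s:env}.

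\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $t'=t+\ell\le n-10$, since $\Gamma$ moves by at most $10$ in the last ten layers. The law $\P(\cdot\mid\cL_\delta)$ is a mixture of the laws $\Ph$ over $T\le T_\delta$. By Lemma \ref{l:flux}, the values $T<T_\delta/2$ have total mass at most $e^{-cnN}$. So it is enough to prove both bounds under $\Ph$.

Part (i) is then Theorem \ref{t:upper}(i). For (ii), let $E_v=\{|v-\Gamma^v_t-a|\le y\}$ for $v\in D_{t'}$. On $E_v$, one of at most $y+1$ given sites of $D_t$ has a descendant in $D_{t'}$. Hence $\Ps(E_v)\le Cy/\sqrt\ell$ by Theorem \ref{t:sparse}. By \eqref{e:palm}, Lemmas \ref{l:flux} and \ref{l:J}(i), and the Cauchy--Schwarz inequality,
\[
\Ph(E_v,\ v\in\Gamma)\le CN^{-1}\,\Ps(E_v)^{1/2}.
\]
Now sum over the $N$ sites $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coal}]
Take $T=T_\delta$. By planarity, the descendants of a site form an interval. So the number of sites of $D_t$ with descendants in $D_{t+\ell}$ equals the number of neighbouring pairs in $D_{t+\ell}$ with different ancestors. By translation invariance, the probability in question is $\rho(t,\ell)$.

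The upper bound follows from Theorem \ref{t:sparse}, as $\rho$ is non-increasing in $\ell$. By Theorem \ref{t:upper}(ii), the ancestor of $v$ is within distance $C\sqrt\ell$ of $v$ with probability at least $1/2$. (If $t+\ell>n-10$, use a union bound over the sites of $D_{n-10}$ from which $v$ can be reached.) Hence $C\sqrt\ell\,\rho(t,\ell)\ge1/2$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{s:env} collects estimates on the conditional environment. Section \ref{s:ties} contains the second variation identity. Theorem \ref{t:upper} is proved in Section \ref{s:upper}, and Theorem \ref{t:sparse} in Section \ref{s:coal}.

\section{Flux estimates in the conditional environment}\label{s:env}

Let $F$ be the distribution function of the weights and let $h=f/F$. Since $F$ is log-concave, $h$ is positive and non-increasing on $(0,\infty)$. Let $\cF_t$ be generated by the weights in $D_1,\dots,D_t$. For $v\in D_t$ put $m(v)=G(v)-X_v$. Both $m(v)$ and $\Gamma^v$ are $\cF_{t-1}$-measurable.

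Let $L^+(v)$ be the largest weight of a path from $v$ to $D_n$, not counting $X_v$. The \emph{barrier} at $v$ is
\[
R_v=T-m(v)-L^+(v).
\]
It does not depend on the weights in $D_t$, and $L\le T$ if and only if $X_v\le R_v$ for all $v\in D_t$. Thus under $\Ps$, given all weights off $D_t$, the weights in $D_t$ are independent and $X_v$ has density $f/F(R_v)$ on $[0,R_v]$.

We write $\dd(L(\gamma)-T)\,\P$ for the measure obtained by integrating out one weight of $\gamma$ against a Dirac mass. Products of two such factors, for distinct paths, are understood in the same way. With $\lambda=\frac{d}{dT}\log Z$, the law $\Ph$ is given by
\[
\lambda\Ph=Z^{-1}\sum_\gamma\dd(L(\gamma)-T)\,\one(L\le T)\,\P,
\]
where $\gamma$ runs over paths from $D_1$ to $D_n$. Integrating out $X_v$ shows that, for $\Phi\ge0$ not depending on $X_v$,
\begin{equation}\label{e:palm}
\lambda\,\Eh[\Phi;\ v\in\Gamma]=\Es[\Phi\,h(R_v)].
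\end{equation}
We think of $h(R_v)$ as the flux of nearly optimal paths through $v$. We also use its conditional mean
\[
J(v)=\Es[h(R_v)\mid\cF_{t-1}],\qquad v\in D_t.
\]
By translation and reflection symmetry, under $\Ph$ the polymer uses a given site with probability $1/N$ and a given edge with probability $1/(2N)$. In particular $\Es J(v)=\varrho$, where $\varrho:=\lambda/N$.

For a real function $B$ on paths, let
\[
Z(B)=\P\big(L(\gamma)+B(\gamma)\le T\text{ for all }\gamma\big).
\]
By Pr\'ekopa's theorem, $a\mapsto\log Z(aB)$ is concave. Its derivative at $0$ is $-\lambda\Eh B(\Gamma)$, so
\begin{equation}\label{e:tangent}
Z(B)\le Z\exp\big(-\lambda\,\Eh B(\Gamma)\big).
\end{equation}

\begin{lemma}\label{l:flux}
We have $c\le\varrho\le C$, and $\P(L<T_\delta/2\mid\cL_\delta)\le e^{-cnN}$.
\end{lemma}

\begin{proof}
The function $\Lambda(T)=-\log\P(L\le T)$ is convex and $\lambda=-\Lambda'(T)$. Both claims follow by convexity from the bounds
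\[
\Lambda(T_\delta/4)\le CnN,\qquad \Lambda(T_\delta)\ge cnN,\qquad \Lambda(Cn)\le N\log2.
\]
For the first, ask every weight to be at most $T_\delta/(4n)$.

For the second, choose $K$ so that the passage time between two sites on a vertical line, $2K$ layers apart and with the last weight omitted, has mean at least $2K(\mu-\delta/2)$. The cylinder contains $cN$ disjoint vertical strips, in each of which $\lfloor(n-1)/2K\rfloor$ independent copies of this passage time can be concatenated. By the Chernoff bound, each of these sums is at most $T_\delta$ with probability at most $e^{-cn}$, and the strips are independent.

For the third, a union bound shows that with probability at least $1/2$ all paths from a given site of $D_1$ weigh at most $Cn$. Apply the Harris inequality to these $N$ decreasing events.
\end{proof}

The next lemma extracts four estimates from \eqref{e:tangent}. For an edge $e$ from $u$ to $v$, define its \emph{deficit} to be $d(e)=m(v)-G(u)\ge0$.

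\begin{lemma}\label{l:dom}
\begin{enumerate}
\item[(i)] For every set $A$ of sites, the law of $(X_v)_{v\in A}$ under $\Ps$ has density at most $C^{|A|}$ with respect to its law under $\P$.
\item[(ii)] For every set $A$ of edges and $y>0$, $\Ps(d(e)\ge y\text{ for all }e\in A)\le e^{-cy|A|}$.
\item[(iii)] There is a constant $K_0$ such that $\Ps(R_v>K_0\text{ for all }v\in A)\le e^{-4|A|}$ for every subset $A$ of a layer.
\item[(iv)] There are constants $\theta,\beta\in(0,1)$ and $K$, and a bounded function $b\ge-1$, such that $\E[b(X_v)\mid X_v\le R]\ge\beta$ for all $R>K$, while for every set $A$ of sites,
\[
\Es\exp\Big(\theta\sum_{v\in A}b(X_v)\Big)\le e^{-\theta\beta|A|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_A(\gamma)$ for the number of sites (or edges) of $\gamma$ in $A$.

(i) The density is largest when the weights in $A$ vanish, where it equals $q/Z$ with $q=\P(L\le T\mid X_v=0,\ v\in A)$. Restricting to the event that all weights in $A$ are at most $1$ gives $qF(1)^{|A|}\le Z(-B_A)$. By \eqref{e:tangent}, this is at most $Ze^{\varrho|A|}$.

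(ii) A path from $D_1$ to $v$ has weight $G(v)-\sum_{e\in\gamma}d(e)$. So if $L\le T$ and all deficits in $A$ are at least $y$, then $L(\gamma)+yB_A(\gamma)\le T$ for every $\gamma$. Now $Z(yB_A)\le Ze^{-y\varrho|A|/2}$ by \eqref{e:tangent}.

(iii) For $y>0$ we have
\[
\Es\prod_{v\in A}\frac{F(R_v-y)}{F(R_v)}=\frac{Z(yB_A)}{Z}\le e^{-y\varrho|A|}.
\]
If $R_v>2y$ for all $v\in A$, the product is at least $F(y)^{|A|}$. Take $y$ large and $K_0=2y$.

(iv) Let $\xi$ be uniform on $[0,1]$, and choose a constant $\beta>0$ with $\E e^{-\varrho\xi}\le1-4\beta$. Let $g$ be the density of $X_v+\xi$. Since $f>0$ on $(0,\infty)$, we can choose $M\ge1$ and $K$ so that $b_0=\min(g/f,M)$ satisfies $\int_0^Kb_0f>1-\beta$. Put $\theta=\beta/M^2$ and $b=b_0-1+2\beta$. The first claim is immediate.

Now add to each weight in $A$, independently with probability $\theta$, an independent copy of $\xi$. The new weights have density $(1-\theta)f+\theta g$. Averaging \eqref{e:tangent} over these shifts gives
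\[
\Es\prod_{v\in A}\big(1+\theta(b_0(X_v)-1)\big)\le(1-4\theta\beta)^{|A|}.
\]
As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, each factor is at least $\exp(\theta(b_0-1)-\theta^2M^2)=\exp(\theta b-3\theta\beta)$. The second claim follows.
\end{proof}

We shall need to control the environment along paths that depend on it. The following counting lemma is used for this.

\begin{lemma}\label{l:sparse}
Let $(E_v)$ be events indexed by sites. Suppose that $\Ps(\bigcap_{v\in A}E_v)\le p^{|A|}$ whenever the layers of the sites in $A$ are pairwise at least $r$ apart. Fix a site, and let $Y_\ell$ be the largest number of sites $v$ with $E_v$ occurring on a path of $\ell$ sites starting there. Then $\Es Y_\ell\le Cr\ell\sqrt p$. If $p\le\e^2/(12r^2)$, then also $\Es\sup_\ell(Y_\ell-\e\ell)_+\le C(r,\e)$.
\end{lemma}

\begin{proof}
If $Y_\ell\ge j$, then some path contains $k=\lceil j/r\rceil$ such sites in $r$-separated layers. There are at most $(e\ell/k)^k$ choices for the layers. If the successive gaps between them are $d_1,\dots,d_k$, there are at most $\prod_i(d_i+1)\le(2\ell/k)^k$ choices for the positions. Therefore
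\[
\Ps(Y_\ell\ge j)\le(6\ell^2p/k^2)^k.
\]
Summing over $j$, and using the trivial bound $1$ for $k\le4\ell\sqrt p$, gives the first claim. Under the extra assumption, the bound is at most $2^{-j/r}$ for $j\ge\e\ell$. Summing over $j$ and $\ell$ gives the second.
\end{proof}

Call a random directed path $(v_\tau)$ \emph{predictable} if its first site is deterministic and $v_\tau\in D_\tau$ is $\cF_{\tau-1}$-measurable.

\begin{lemma}\label{l:J}
The following hold for sites and paths in the layers $1,\dots,n-10$.
\begin{enumerate}
\item[(i)] $\Es J(v)^6\le C$.
\item[(ii)] $\Es\sum_\tau J(v_\tau)^2\le C\ell$ for every predictable path of $\ell$ sites.
\item[(iii)] $\Es[h(R_v);\ h(R_v)>y]\le C/y$ for all $y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a large flux forces a small weight. Let $v$ lie in a layer $\ge t$. Under $\Ps$ and given $\cF_{t-1}$, the weight $X_v$ has density $f\phi$, where
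\[
\phi(x)=\Es\big[\one(R_v\ge x)/F(R_v)\mid\cF_{t-1}\big].
\]
The function $\phi$ is non-increasing. It is log-concave by Pr\'ekopa's theorem, being proportional to $\P(L\le T\mid\cF_{t-1},X_v=x)$.

Suppose that $\Ps(X_v>x_0\mid\cF_{t-1})\ge p$, and let $-\chi$ be the right derivative of $\log\phi$ at $x_0$. Since $\phi(x)\le\phi(x_0)e^{-\chi(x-x_0)}$, we have $p\chi\le\|f\|_\infty\phi(x_0)$. Also $\phi(x_0)F(x_0)\le1$, and $-\phi'\le\chi\phi$ on $(0,x_0)$. Hence for $x\le x_0$,
\begin{equation}\label{e:oned}
\Es[h(R_v);\ R_v<x\mid\cF_{t-1}]=\int_0^xf|\phi'|\le\frac{\|f\|_\infty}{pF(x_0)}\,\Ps(X_v\le x\mid\cF_{t-1}).
\end{equation}
Since $h\le\|f\|_\infty/F(x_0)$ on $[x_0,\infty)$, it follows that
\begin{equation}\label{e:oned2}
\Es[h(R_v)\mid\cF_{t-1}]\le\frac{2\|f\|_\infty}{pF(x_0)}.
\end{equation}

For (iii), take $t=1$ and $p=1/2$. By Lemma \ref{l:dom}(i), we may take $F(x_0)$ to be a small constant. If $h(R_v)>y$ then $F(R_v)<\|f\|_\infty/y$. For large $y$, the claim therefore follows from \eqref{e:oned} and Lemma \ref{l:dom}(i). For bounded $y$ it follows from Lemma \ref{l:flux}.

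For (i) and (ii), let $y$ be large and define $x_y$ by $F(x_y)=500\|f\|_\infty/y$. For $v\in D_t$, let $E_v$ be the event that each of the layers $t,\dots,t+9$ contains a site reachable from $v$ with weight at most $x_y$.

A polymer through $v$ passes through one of at most ten sites in each of these layers. So by \eqref{e:palm}, on $\{J(v)\ge y\}$ each of these layers contains a reachable site $u$ with $\Es[h(R_u)\mid\cF_{t-1}]\ge y/10$. By \eqref{e:oned2}, this site satisfies $\Ps(X_u>x_y\mid\cF_{t-1})<1/20$. Thus
\[
\one(J(v)\ge y)\le2\,\Ps(E_v\mid\cF_{t-1}).
\]
By Lemma \ref{l:dom}(i), the events $E_v$ satisfy the hypothesis of Lemma \ref{l:sparse} with $r=10$ and $p=Cy^{-10}$. In particular $\Ps(J(v)\ge y)\le Cy^{-10}$, which gives (i). For a predictable path we get
\[
\Es\sum_\tau\one(J(v_\tau)\ge y)\le2\,\Es\sum_\tau\one(E_{v_\tau})\le C\ell y^{-5}.
\]
Multiplying by $y$ and integrating gives (ii).
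\end{proof}

\section{Ties and the second variation}\label{s:ties}

For $y\in\R^{D_t}$ define
\[
H_t(y)=\E\prod_{v\in D_t}F\big(T-y_v-L^+(v)\big),
\]
so that $\P(L\le T\mid\cF_{t-1})=H_t(m)$. The function $H_t$ is smooth with bounded derivatives, and it is log-concave by Pr\'ekopa's theorem. Unless another argument is shown, $H_t$ and its derivatives are evaluated at $m=(m(v))_{v\in D_t}$. Differentiating gives, for $u\ne v$,
\begin{equation}\label{e:derivs}
-\frac{\partial_vH_t}{H_t}=J(v),\qquad
\frac{\partial_u\partial_vH_t}{H_t}=\Es[h(R_u)h(R_v)\mid\cF_{t-1}],\qquad
\frac{\partial_v^2H_t}{H_t}=\Es\Big[\frac{f'(R_v)}{F(R_v)}\,\Big|\,\cF_{t-1}\Big].
\end{equation}

To the left of the mode of $f$ we have $f'\ge0$. To its right we have $f'\ge-C$ and $1/F\le C(1+h)$, because either $F\ge1/2$ or $f\ge c$ there. Therefore
\begin{equation}\label{e:diag}
\partial_v^2H_t/H_t\ge-C(1+J(v)).
\end{equation}

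Let $z$ be a site with left parent $u$ and right parent $u'$. The \emph{tie measure} at $z$ is the following measure on triples $(X,\gamma,\gamma')$:
\[
\kappa_z=Z^{-1}\sum_{\gamma,\gamma'}\dd(L(\gamma)-T)\,\dd(L(\gamma')-T)\,\one(L\le T)\,\P .
\]
The sum is over pairs of paths from $D_1$ to $D_n$ that enter $z$ from $u$ and $u'$ respectively, and that agree from $z$ on. We write $\kappa_z[\Phi]$ for the integral of $\Phi$. Almost everywhere under $\kappa_z$, the two paths begin with $\Gamma^u$ and $\Gamma^{u'}$.

\begin{proposition}\label{p:second}
Suppose that $B(\gamma)$ depends only on the part of $\gamma$ in the first $t'$ layers. Put $c_v=B(\Gamma^v)$ for $v\in D_{t'}$. Then $a\mapsto Z(aB)$ is twice continuously differentiable, and
\begin{equation}\label{e:second}
\frac1Z\,\frac{d^2}{da^2}Z(aB)\Big|_{a=0}
=\Es\sum_{u,v\in D_{t'}}c_uc_v\frac{\partial_u\partial_vH_{t'}}{H_{t'}}
-\sum_z\kappa_z\big[(B(\gamma)-B(\gamma'))^2\big],
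\end{equation}
where $z$ runs over the layers $2,\dots,t'$.
\end{proposition}

\begin{proof}
For $v\in D_{t'}$, let $m_v(a)$ be the maximum of $L(\gamma)-X_v+aB(\gamma)$ over paths from $D_1$ to $v$. Then $Z(aB)=\E H_{t'}(m(a))$.

Each $m_v$ is convex and piecewise linear in $a$. Three distinct vertices of a cube are never collinear, so a tie among three paths imposes two independent linear conditions on the weights. Hence almost surely exactly two paths are optimal at each break point of $m_v$. Writing $\Delta B=B(\gamma)-B(\gamma')$, we get
\[
m_v''(a)=\sum_{\{\gamma,\gamma'\}}(\Delta B)^2\,\dd\big(L(\gamma)-L(\gamma')+a\Delta B\big)\,\one(\gamma,\gamma'\text{ both attain }m_v(a)),
\]
where the sum is over unordered pairs of distinct paths ending at $v$. In the sense of distributions,
\[
\frac{d^2}{da^2}H_{t'}(m(a))=\sum_{u,v}m_u'(a)m_v'(a)\,\partial_u\partial_vH_{t'}(m(a))+\sum_vm_v''(a)\,\partial_vH_{t'}(m(a)).
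\]

Take expectations, and integrate out each Dirac mass using a weight that lies on exactly one of the two paths. The density $f$ and the derivatives of $H_{t'}$ are bounded and continuous, and for each $a$ a third optimal path occurs only on a null subset of the hyperplane. By dominated convergence, the result is continuous in $a$.

At $a=0$, the first sum gives the first term of \eqref{e:second}. In the second sum, $-\partial_vH_{t'}(m)$ is the conditional density, given $\cF_{t'-1}$, of the event that the best path through $v$ weighs $T$ and no path weighs more. Sorting the pairs by the last site $z$ at which they merge gives the second term of \eqref{e:second}.
\end{proof}

\begin{lemma}\label{l:tie}
Let $z$ have parents $u,u'\in D_\tau$, and let $\Phi\ge0$ be $\cF_{\tau-1}$-measurable. Then
\[
\kappa_z[\Phi]\le C\,\Es\big[\Phi\,(1+J(u)^2+J(u')^2)\big].
\]
\end{lemma}

\begin{proof}
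Enlarge the sum defining $\kappa_z$ to all pairs with $u\in\gamma$ and $u'\in\gamma'$, and integrate out $X_u$ and $X_{u'}$. This gives $\kappa_z[\Phi]\le\Es[\Phi\,h(R_u)h(R_{u'})]$.

Let $Q$ be the Hessian of $-\log H_\tau$, which is positive semidefinite. By \eqref{e:derivs},
\[
\Es[h(R_u)h(R_{u'})\mid\cF_{\tau-1}]=J(u)J(u')-Q_{uu'}\le J(u)J(u')+\tfrac12(Q_{uu}+Q_{u'u'}).
\]
Finally, $Q_{uu}\le J(u)^2+C(1+J(u))$ by \eqref{e:diag}, and likewise for $u'$.
\end{proof}

\section{Diffusive upper bound}\label{s:upper}

In this section we prove Theorem \ref{t:upper}. Fix $t'=t+\ell\le n-10$. We treat two functionals of a lifted path at the same time:
\[
M(\gamma)=\gamma_{t'}\quad\text{(the endpoint case)},\qquad M(\gamma)=\max_{t\le\tau\le t'}\gamma_\tau\quad\text{(the maximum case)}.
\]
Let $j=\lfloor\Eh(M(\Gamma)-\Gamma_t)\rfloor$. In the endpoint case $j=0$ by reflection symmetry, and in the maximum case $0\le j\le\ell$. For an integer $x$ with $x+t$ odd, put
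\[
B_x(\gamma)=\sum_{\text{lifts of }\gamma}\big(\one(M(\gamma)>x+j)-\one(\gamma_t>x)\big),
\qquad A_x=\{v\in D_{t'}:B_x(\Gamma^v)\ne0\}.
\]

A lift contributes only if $\gamma_{t'}\in(x-2\ell,x+\ell]$. Hence at most one lift contributes, and $A_x$ lies in a deterministic window of $O(\ell)$ sites. Lifted geodesics do not cross, so $\Gamma^v_t$ and $M(\Gamma^v)$ are both non-decreasing in $v$. Consequently, in any given environment, $B_x(\Gamma^v)$ has the same sign for all $v\in A_x$.

For a fixed path, the non-zero values of $B_x(\gamma)$, as $x$ varies, also have a common sign. Their sum over the $N$ residues of $x$ is $\frac12(M(\gamma)-\gamma_t-j)+O(1)$. By translation invariance,
\begin{equation}\label{e:avg}
|\Eh B_x(\Gamma)|\le C/N,\qquad \Eh|M(\Gamma)-\Gamma_t-j|\le2N\,\Eh|B_x(\Gamma)|+C.
\end{equation}
The key estimate is a second moment bound for the flux through $A_x$.

\begin{proposition}\label{p:cross}
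In both cases, $\displaystyle\Es\sum_{u\ne v\in A_x}h(R_u)h(R_v)\le C\ell$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t:upper}]
(i) For non-negative numbers $h_v$ we have $\sum_vh_v\le\max_vh_v+(\sum_{u\ne v}h_uh_v)^{1/2}$. By Lemma \ref{l:J}(iii) with $y=\sqrt\ell$, the maximum of $h(R_v)$ over a window of $O(\ell)$ sites has mean at most $C\sqrt\ell$. Thus \eqref{e:palm} and Proposition \ref{p:cross} give
\[
\lambda\,\Eh|B_x(\Gamma)|=\Es\sum_{v\in A_x}h(R_v)\le C\sqrt\ell .
\]
Put $W=\max_{t\le\tau\le t'}(\Gamma_\tau-\Gamma_t)$. By \eqref{e:avg} and Lemma \ref{l:flux}, the two cases yield
\begin{equation}\label{e:conc}
\Eh|\Gamma_{t'}-\Gamma_t|\le C\sqrt\ell,\qquad \Eh|W-\Eh W|\le C\sqrt\ell .
\end{equation}

It remains to bound $\Eh W$. Split $[t,t']$ at its midpoint $t''$, and let $W_1,W_2$ be the analogues of $W$ for the two halves. Then
\[
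W\le\max(\Eh W_1,\Eh W_2)+|W_1-\Eh W_1|+|W_2-\Eh W_2|+|\Gamma_{t''}-\Gamma_t|.
\]
By \eqref{e:conc}, $\Eh W\le\max(\Eh W_1,\Eh W_2)+C\sqrt\ell$. Iterating gives a geometric series, so $\Eh W\le C\sqrt\ell$. Reflection symmetry gives the same bound for leftward displacements.

(ii) We may assume that $C\le k\le\ell$. By symmetry it suffices to consider the event $\Gamma^v_t\le v-k$. Use the endpoint case, with the $x\in\{v-k+1,v-k+2\}$ of the correct parity. On this event, $A_x$ contains all sites of $D_{t'}$ in $(x,v]$. Their number is some $k'\ge k/3$.

By Lemma \ref{l:dom}(iii), at least half of these sites have $R_u\le K_0$, except with probability $2^{k'}e^{-2k'}$. In that case the sum in Proposition \ref{p:cross} is at least $c\,h(K_0)^2k^2$. Markov's inequality bounds the probability of the event by $C\ell/k^2+e^{-ck}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cross}]
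Apply Proposition \ref{p:second} to $B=B_x$. By log-concavity, the left side of \eqref{e:second} is at most $(\lambda\Eh B_x(\Gamma))^2$, which is bounded by \eqref{e:avg}.

The set $A_x$ is $\cF_{t'-1}$-measurable, and $c_uc_v=1$ for $u,v\in A_x$. So by \eqref{e:derivs}, the off-diagonal part of the first term in \eqref{e:second} is the quantity we wish to bound. By \eqref{e:diag}, the diagonal part is at least $-C\ell$. It remains to show that the tie term is at most $C\ell$.

For $t\le\tau\le t'$, define two sites of the lifted layer $D_\tau$:
\begin{equation}\label{e:q}
q_\tau=\min\{v:\Gamma^v_t>x\},\qquad
q'_\tau=\min\Big\{v:\max_{t\le\tau'\le\tau}\Gamma^v_{\tau'}>x+j\Big\}.
\end{equation}
Both are predictable paths. Indeed, measurability is clear and the starting sites are deterministic. The site $q_\tau+1$ of $D_{\tau+1}$ has both parents at or to the right of $q_\tau$, while $q_\tau-3$ has both parents to its left. So $q_{\tau+1}=q_\tau\pm1$. The same reasoning applies to $q'$, because $q'_\tau\le x+j+2$ implies that the site $q'_\tau-3$ is not itself beyond $x+j$.

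Consider a tie at $z\in D_{\tau+1}$. The two paths agree from $z$ on. So they can have different values of $B_x$ only if $\tau\ge t$ and the right parent of $z$ is $q_\tau$ or $q'_\tau$. By Lemma \ref{l:tie}, the tie term is at most
\[
C\sum_{\tau=t}^{t'-1}\Es\big[1+J(q_\tau)^2+J(q_\tau-2)^2+J(q'_\tau)^2+J(q'_\tau-2)^2\big].
\]
This is at most $C\ell$ by Lemma \ref{l:J}(ii).
\end{proof}

\section{Coalescence in the conditional environment}\label{s:coal}

We now prove Theorem \ref{t:sparse}. Fix $t'=t+\ell\le n-10$. Ancestors always refer to the layer $D_t$. The total mass of ties between different ancestors is
\[
\cK=\sum_z\kappa_z[\one(\gamma_t\ne\gamma'_t)],
\]
where $z$ runs over the layers $t+1,\dots,t'$. Theorem \ref{t:sparse} is an immediate consequence of the following two bounds.

\begin{proposition}\label{p:few}
$\cK\le CN\sqrt\ell$.
\end{proposition}

\begin{proposition}\label{p:many}
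$\cK\ge cN\ell\,\rho(t,\ell)-CN$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:few}]
For $u\in D_t$ let $B(\gamma)=\one(u\in\gamma)$, and let $S_u\subset D_{t'}$ be the set of descendants of $u$. We compute the left side of \eqref{e:second} in two ways.

Using the layer $t$, there is no tie term, and \eqref{e:diag} shows that the result is at least $-C$. Using the layer $t'$, log-concavity of $H_{t'}$ bounds the first term of \eqref{e:second} by $\Es(\sum_{v\in S_u}J(v))^2$. Compare the two expressions and sum over $u$. Each tie between different ancestors is counted twice, so
\[
2\cK\le CN+\Es\sum_{u\in D_t}\Big(\sum_{v\in S_u}J(v)\Big)^2\le CN+\sum_{v\in D_{t'}}\Es\big[J(v)^2|S(v)|\big].
\]
Here $S(v)$ is the set $S_u$ containing $v$, and we used the Cauchy--Schwarz inequality.

If $|S(v)|\ge2k+1$, then $v$ shares its ancestor with $v-2k$ or with $v+2k$. One of these three sites is then at distance at least $k$ from its ancestor. By Theorem \ref{t:upper}(ii), this has probability at most $C\ell/k^2$. Hence $|S(v)|$ has $L^{3/2}(\Ps)$ norm at most $C\sqrt\ell$. H\"older's inequality and Lemma \ref{l:J}(i) complete the proof.
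\end{proof}

The rest of the section is devoted to Proposition \ref{p:many}. Let $\theta,\beta,K,b$ be as in Lemma \ref{l:dom}(iv), and fix an integer $w$ with $\theta\beta w\ge\log8$. We shall choose three further constants $K_1$, $k>2w$ and $K_2$, in this order.

Let $z\in D_\tau$ with $t+k\le\tau\le t'$. Write $\Delta(z)$ for the set of sites in the layers $\tau-k+1,\dots,\tau-1$ from which $z$ can be reached. Call $z$ \emph{good} if the following four conditions hold.
\begin{enumerate}
\item[(G1)] All edges entering a site of $\Delta(z)\cup\{z\}$ in a layer $>\tau-2w$ have deficit at most $K_1$.
\item[(G2)] All sites of $\Delta(z)$ in a layer $>\tau-2w$ have weight at most $K_1$.
\item[(G3)] Every directed path of $k-1$ sites in $\Delta(z)$ has weight at least $4wK_1+2$.
\item[(G4)] All weights in $\Delta(z)$ lie in $[1/K_2,K_2]$.
\end{enumerate}
Let $\cA_z$ be the event that $z$ is good, that $R_z\le K$, and that some site $y\in\Delta(z)\cap D_{\tau-2w}$ has an ancestor different from that of $z$. This event does not depend on $X_z$. The next two lemmas say that such sites are frequent and that each of them produces ties.

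\begin{lemma}\label{l:frequent}
The constants can be chosen so that $\sum_z\Ps(\cA_z)\ge cN\ell\,\rho(t,\ell)-CN$, where $z$ runs over the layers $t+k,\dots,t'$.
\end{lemma}

\begin{lemma}\label{l:surgery}
For any such choice, $\Ps(\cA_z)\le C\sum_{z'\in\Delta(z)\cup\{z\}}\kappa_{z'}[\one(\gamma_t\ne\gamma'_t)]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:many}]
Sum Lemma \ref{l:surgery} over $z$. Each $z'$ appears at most $(k+1)^2$ times, so Lemma \ref{l:frequent} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:frequent}]
Fix $x$ with $x+t$ odd, and let $(q_\tau)$ be the predictable path in \eqref{e:q}. Let $\sigma$ be the number of layers among $t,\dots,t'$ in which the site $x+1\in D_t$ has a descendant. Then $\Es\sigma\ge\ell\rho(t,\ell)$. The event $\{\tau<t+\sigma\}$ is in $\cF_{\tau-1}$, and on it $q_\tau$ is the leftmost descendant of $x+1$ in $D_\tau$.

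For $\tau\ge t+k$ we choose a window $I_\tau\subset D_\tau$ of $w$ sites, on the side from which the path has recently come:
\[
I_\tau=\begin{cases}\{q_\tau-2w,\dots,q_\tau-2\}&\text{if }q_\tau\ge q_{\tau-2w},\\[2pt]
\{q_\tau,\dots,q_\tau+2w-2\}&\text{otherwise.}\end{cases}
\]
Put $y=q_{\tau-2w}$ in the first case and $y=q_{\tau-2w}-2$ in the second. Every $z\in I_\tau$ is within distance $2w$ of $y$, so it can be reached from $y$. Moreover, the ancestors of $y$ and $z$ lie on opposite sides of $x$. Thus $\cA_z$ occurs whenever $z\in I_\tau$ is good and $R_z\le K$.

Below, $\sum_\tau$ denotes the sum over $t+k\le\tau<t+\sigma$.

\emph{Step 1: low barriers are frequent.} Let $\zeta_\tau=\sum_{v\in I_\tau}b(X_v)$. There are at most $2^k4^i$ possible sequences of $i$ consecutive windows starting at layer $t+k$. By Lemma \ref{l:dom}(iv) and the choice of $w$,
\[
\Es\exp\Big(\theta\sum_\tau\zeta_\tau\Big)\le\sum_{i\ge0}2^k4^ie^{-\theta\beta wi}\le C.
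\]
By Jensen's inequality, $\Es\sum_\tau\zeta_\tau\le C$.

Let $U_\tau$ be the event that $R_z\le K$ for some $z\in I_\tau$. The weights off $D_\tau$ determine $I_\tau$, $U_\tau$ and the event $\{\tau<t+\sigma\}$. Given these weights, the mean of $\zeta_\tau$ is at least $\beta w$ if $U_\tau$ fails, by Lemma \ref{l:dom}(iv). It is always at least $-w$. So it is at least $\beta w-2w\one(U_\tau)$, and
\begin{equation}\label{e:low}
\Es\sum_\tau\one(U_\tau)\ge\frac\beta2\,\Es\sigma-C.
\end{equation}

\emph{Step 2: bad sites are rare.} For $i=1,\dots,4$, let $E^i_v$ be the event that (G$i$) fails for some $z$ in the layer of $v$ within distance $2w$ of $v$. We take this event to be empty outside the layers $t+k,\dots,t'$. We check the hypothesis of Lemma \ref{l:sparse} by a union bound over the edges or sites that witness the failure.

For (G1) and (G2), take $r=2w$. By Lemma \ref{l:dom}(ii) and (i) respectively, we can take
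\[
p=Cw^2e^{-cK_1}\qquad\text{and}\qquad p=Cw^2(1-F(K_1)).
\]
For (G3), take $r=k$. A path violating (G3) has at least half of its weights below $\eta=2(4wK_1+2)/(k-1)$. By Lemma \ref{l:dom}(i), for large $k$ we can take
\[
p=Cw\,4^k\big(CF(\eta)\big)^{(k-1)/2},
\]
which is $o(k^{-2})$ as $k\to\infty$. For (G4), take $r=k$ and $p=Ck^2\,\P(X_v\notin[1/K_2,K_2])$.

Choosing $K_1$, $k$ and $K_2$ large in turn, we can arrange that $p\le\e^2/(12r^2)$ in all four cases, with $\e=\beta/16$. Lemma \ref{l:sparse}, applied along the path $(q_\tau)$, then gives
\[
\Es\sum_\tau\one(I_\tau\text{ contains a site that is not good})\le\frac\beta4\,\Es\sigma+C.
\]

\emph{Step 3: summation.} Together with \eqref{e:low}, this shows that
\[
\Es\sum_\tau\sum_{z\in I_\tau}\one(\cA_z)\ge\frac\beta4\,\ell\rho(t,\ell)-C.
\]
Now sum over the $N$ values of $x$. In a given layer, the values of $x$ with $\tau<t+\sigma$ have distinct $q_\tau$. So each $z$ is counted at most $2w+1$ times, and the lemma follows.
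\end{proof}

\begin{proof}[Proof of Lemma \ref{l:surgery}]
The idea is to shrink the weights near $z$ that belong to the family of $z$, until another family ties with it, while raising $X_z$ to keep $L=T$.

Let $\nu$ be the restriction of $\lambda\Ph$ to $\{z\in\Gamma\}$, viewed as a measure on the weights other than $X_z$. Its density is
\begin{equation}\label{e:nu}
Z^{-1}f(R_z)\,\one(\text{all paths avoiding }z\text{ weigh at most }T)\prod_{v\ne z}f(X_v).
\end{equation}
By \eqref{e:palm}, $\nu(\cA_z)\ge h(K)\Ps(\cA_z)$.

Let $\alpha$ be the ancestor of $z$. For $A\subset\Delta(z)$, let $\cA_{z,A}$ be the part of $\cA_z$ on which $A$ is exactly the set of sites of $\Delta(z)$ with ancestor $\alpha$. There are boundedly many sets $A$, so it suffices to bound each $\nu(\cA_{z,A})$. Let $\Theta_s$ multiply the weights in $A$ by $e^{-s}$, for $0\le s\le s_0:=\log(kK_2)$. Fix an environment in $\cA_{z,A}$. We may assume that its geodesics are unique and that \eqref{e:nu} is positive there.

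\emph{The density stays comparable.} Under $\Theta_s$, the indicator in \eqref{e:nu} remains equal to one. The weights in $A$ remain in a fixed compact subset of $(0,\infty)$, by (G4). The barrier $R_z$ increases by at most $kK_2$, and unimodality gives $f(x')\ge cf(x)$ for $0<x\le x'\le K+kK_2$. So \eqref{e:nu} decreases by at most a constant factor.

\emph{A tie is created.} We claim that after applying $\Theta_{s_0}$, some optimal path from $D_1$ to $z$ avoids $\alpha$. In what follows, $G$, $m$ and geodesics refer to the original environment, and we omit $X_z$ from the weights of paths. The geodesic to any $v\in\Delta(z)\setminus A$ avoids both $A$ and $\alpha$, so its weight is unchanged by $\Theta_{s_0}$.

Take any path from $D_1$ to $z$. If it visits some $v\in\Delta(z)\setminus A$, replace its initial part by $\Gamma^v$. The new path avoids $\alpha$ and is at least as heavy in the modified environment.

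Otherwise, all its sites in $\Delta(z)$ lie in $A$, and their modified weights sum to at most $1$. Let $u$ be its site in $D_{\tau-k}$, and let $y$ be as in the definition of $\cA_z$. By (G3), $G(u)\le m(z)-4wK_1-2$. Following a path from $y$ to $z$ and using (G1) and (G2) gives $m(z)\le G(y)+4wK_1$. So the modified weight of our path is at most $G(u)+1<G(y)$. It is therefore beaten by any extension of $\Gamma^y$ to $z$, and such an extension avoids $\alpha$. This proves the claim.

At $s=0$ the optimal path to $z$ passes through $\alpha$. By continuity, for some $s\in[0,s_0]$ there are two optimal paths $\gamma,\gamma'$ to $z$ with $\gamma_t\ne\gamma'_t$.

\emph{Comparison of measures.} For each such pair of paths, let $\Sigma_{\gamma,\gamma'}$ be the subset of the hyperplane $\{L(\gamma)=L(\gamma')\}$ on which both are optimal. We have shown that almost every point of $\cA_{z,A}$ has the form $\Theta_{-s}X$, with $s\in[0,s_0]$ and $X\in\Sigma_{\gamma,\gamma'}$ for some pair.

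Apply the area formula to the map $(X,s)\mapsto\Theta_{-s}X$. Relative to $\dd(L(\gamma)-L(\gamma'))\,dX\,ds$, its Jacobian is
\[
e^{s|A|}\,\Big|\sum_{v\in\gamma\cap A}X_v-\sum_{v\in\gamma'\cap A}X_v\Big|.
\]
This is bounded at the points under consideration, by (G4). It vanishes unless the last site $z'$ at which $\gamma$ and $\gamma'$ merge lies in $\Delta(z)\cup\{z\}$. Using the comparison of densities, we obtain
\[
\nu(\cA_{z,A})\le C\sum_{\gamma,\gamma'}\int\one(\Sigma_{\gamma,\gamma'})\,\dd(L(\gamma)-L(\gamma'))\,d\nu,
\]
where the sum is over pairs with $\gamma_t\ne\gamma'_t$ and $z'\in\Delta(z)\cup\{z\}$. Under $\nu$, both paths extend by their common optimal continuation from $z$ to paths of weight $T$. So the terms with a given $z'$ form part of $\kappa_{z'}[\one(\gamma_t\ne\gamma'_t)]$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} J.~Baik, D.~Cordaro and T.~Tripathi. Conditional exponential directed last passage percolation under a one-point upper large deviation event. arXiv:2508.04954.

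\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11, 2006.

\bibitem{BG} R.~Basu and S.~Ganguly. Connecting eigenvalue rigidity with polymer geometry: diffusive transversal fluctuations under large deviation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.

\bibitem{BGS} R.~Basu, S.~Ganguly and A.~Sly. Delocalization of polymers in lower tail large deviation. \emph{Comm. Math. Phys.} 370, 2019. arXiv:1710.11623.

\bibitem{BGS2} R.~Basu, S.~Ganguly and A.~Sly. Upper tail large deviations in first passage percolation. \emph{Comm. Pure Appl. Math.} 74, 2021.

\bibitem{BSS} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60, 2019.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

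\bibitem{CZ} Y.~Chow and Y.~Zhang. Large deviations in first-passage percolation. \emph{Ann. Appl. Probab.} 13, 2003.

\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem{DZ} J.-D.~Deuschel and O.~Zeitouni. On increasing subsequences of i.i.d.\ samples. \emph{Combin. Probab. Comput.} 8, 1999.

\bibitem{FP} P.~A.~Ferrari and L.~P.~R.~Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33, 2005.

\bibitem{GHZ} S.~Ganguly, M.~Hegde and L.~Zhang. Brownian bridge limit of path measures in the upper tail of KPZ models. Preprint, 2023.

\bibitem{GKW} J.~de~Gier, R.~Kenyon and S.~S.~Watson. Limit shapes for the asymmetric five vertex model. arXiv:1812.11934.

\bibitem{Jo} K.~Johansson. Transversal fluctuations for increasing subsequences on the plane. \emph{Probab. Theory Related Fields} 116, 2000.

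\bibitem{KS} D.~Karevski and G.~M.~Sch\"utz. Conformal invariance in driven diffusive systems at high currents. \emph{Phys. Rev. Lett.} 118, 2017.

\bibitem{MS} M.~Marciniak and P.~\'Sniady. Fluctuations of Schensted row insertion. Preprint, 2023.

\bibitem{Ma} J.~B.~Martin. Limiting shape for directed percolation models. \emph{Ann. Probab.} 32, 2004.

\bibitem{OT} S.~Olla and L.-C.~Tsai. Exceedingly large deviations of the totally asymmetric exclusion process. \emph{Electron. J. Probab.} 24, 2019.

\bibitem{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\bibitem{RS} D.~Romik and P.~\'Sniady. Jeu de taquin dynamics on infinite Young tableaux and second class particles. \emph{Ann. Probab.} 43, 2015.

\bibitem{Sp} H.~Spohn. Bosonization, vicinal surfaces, and hydrodynamic fluctuation theory. \emph{Phys. Rev. E} 60, 1999.

\bibitem{Ve} J.~Verges. Large deviation principle at speed $n^d$ for the random metric in first-passage percolation. arXiv:2404.09589.

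\bibitem{Zh} L.~Zhang. Optimal exponent for coalescence of finite geodesics in exponential last passage percolation. \emph{Electron. Commun. Probab.} 25, 2020.

\end{thebibliography}
\end{document}
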